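\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hb}{\mathrm{b}}
\newcommand{\hB}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathrm{m}}
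\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Hinv}{HH^{\mathrm{inv}}}
\newcommand{\Hbr}{HH^{\mathrm{br}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Wedge products on quantum flag manifolds]{Hochschild homology of quantum flag manifolds: wedge products, K\"ahler classes and differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a wedge product on the invariant part of the twisted Hochschild homology of any quantum flag manifold, and show that the resulting algebra is the cohomology ring of the classical flag manifold.
Matassa's $2$-cycles become K\"ahler classes: they satisfy the hard Lefschetz theorem and their top powers are volume forms. This answers a question of his.
We also prove a quantum Hochschild-Kostant-Rosenberg theorem, which identifies the braided Hochschild homology of an irreducible quantum flag manifold with the Heckenberger-Kolb calculus.
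\end{abstract}

\maketitle

\section*{Introduction}

This article is about multiplying differential forms on quantum flag manifolds, where forms are understood as Hochschild homology classes.
Fix $0 < q < 1$. Let $\cB = \C_q[G/L_J]$ be the quantization of a flag manifold $X = G/P_J$ of complex dimension $n$, and let $\theta$ be the modular automorphism of the Haar state.
Given a dominant weight $\lambda$ defining a line bundle on $X$, Matassa \cite{mat1} uses an invariant projection to build a class $\omega_\lambda \in HH_2^\theta(\cB)$, which should play the role of a K\"ahler form.
In \cite[Section 2.3]{mat1} he points out that no multiplication of such classes is available, and asks whether a suitable one would produce a form of top degree.

We answer this question for all flag manifolds.
The cycles in question are invariant under $U_q(\mathfrak{g})$, and we write $\Hinv_\bullet(\cB)$ for the homology of the subcomplex of invariant chains.

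\begin{theoremA}
1) The space $\Hinv_\bullet(\cB)$ is a direct summand of $HH^\theta_\bullet(\cB)$. The multiplication of non-commutative differential forms induces a canonical product $\wedge$ on it.

2) There is an isomorphism of graded algebras $\Hinv_\bullet(\cB) \cong H^\bullet(X, \C)$. It sends $\omega_\lambda$ to the Chern class $c_1(\lambda_q)$, where the real weight $\lambda_q$ is defined on the simple roots by
\[
(\lambda_q, \alpha_i) = q^{(2\rho, \lambda)} \big( q^{-2(\lambda, \alpha_i)} - 1 \big).
\]

3) If $\lambda$ is ample, then multiplication by $\omega_\lambda^{\wedge k}$ is a bijection $\Hinv_{n-k}(\cB) \to \Hinv_{n+k}(\cB)$ for $0 \leq k \leq n$. Moreover, in $HH^\theta_{2n}(\cB)$ we have
\[
\omega_\lambda^{\wedge n} = n! \prod_{\beta} \frac{(\lambda_q, \beta)}{(\rho, \beta)} \cdot \mathrm{vol} \neq 0.
\]
Here $\beta$ runs over the positive roots outside the Levi factor and $\mathrm{vol}$ corresponds to the class of a point.
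\end{theoremA}

We do not claim that the product extends to all of $HH^\theta_\bullet(\cB)$.
The natural home of the invariant classes is another homology theory. The algebra $\cB$ is a commutative algebra in the category of Yetter-Drinfeld modules over $\C_q[G]$, so it has a braided Hochschild homology $\Hbr_\bullet(\cB)$.
Our second result is a Hochschild-Kostant-Rosenberg theorem for it.

\begin{theoremB}
1) Each $\Hbr_m(\cB)$ is a finitely generated projective $\cB$-module, which is non-zero exactly for $0 \leq m \leq 2n$. Its invariant part is $\Hinv_m(\cB)$. If $\lambda$ is ample, then $\Hbr_{2n}(\cB)$ is free on the generator $\omega_\lambda^{\wedge n}$.

2) Suppose $X$ is irreducible and let $\Omega_q^\bullet$ be the Heckenberger-Kolb calculus. Then
\[
a_0 \otimes a_1 \otimes \cdots \otimes a_m \mapsto a_0 \, \dd a_1 \wedge \cdots \wedge \dd a_m
\]
induces an isomorphism $\Hbr_\bullet(\cB) \cong \Omega_q^\bullet$, which is multiplicative on the invariant parts. In particular, the algebra of invariant forms in $\Omega_q^\bullet$ is isomorphic to $H^\bullet(X, \C)$.
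\end{theoremB}

Let us place these results in context.
The twisted theory was introduced in \cite{kmt} to relate cyclic cohomology to covariant differential calculi. It restores the classical dimension for quantum groups \cite{brzh} and for the quantum $2$-sphere \cite{had, kra}.
Classes of degree two on all quantum flag manifolds were obtained in \cite{mat1, mat2}, and the second paper relates their classical limit to K\"ahler forms.
Wedge products are available in the different setting of covariant calculi. For irreducible flag manifolds there is the calculus of Heckenberger and Kolb \cite{hk1}, whose K\"ahler structures are studied in \cite{obu, mat3}.
Theorem A needs neither a choice of calculus nor irreducibility. Theorem B shows that the two notions of forms agree in the irreducible case.

The difficulty is that the Hochschild boundary $\hb$ is not a derivation of the algebra of non-commutative forms, while the differential $\dd$ is.
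We complete the forms along the diagonal and show that every invariant class has a representative killed by both operators. Such a form is a $\hb$-boundary if and only if it is $\dd$-exact, and this makes the product well defined.
The model for this step is Kostant's theory of harmonic forms \cite{kos2}, in the Poisson interpretation of Evens and Lu \cite{evlu}. A semiclassical counterpart of the dimension count in Theorem A is due to Lu \cite{lu}.
Our proof works at fixed $q$. It uses the harmonic decomposition of Cuntz and Quillen \cite{cuqu} and, following \cite{hk3}, the tensor product of two Bernstein-Gelfand-Gelfand resolutions.

The plan is the following.
Section \ref{sec:notation} fixes conventions.
In Section \ref{sec:forms} we introduce invariant chains and formal forms.
Their homologies for $\dd$ and for $\hb$ are computed in Sections \ref{sec:derham} and \ref{sec:hochschild}.
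In Section \ref{sec:harmonic} we compare the two and define the wedge product.
In Section \ref{sec:ring} we determine the ring structure, and in Section \ref{sec:kahler} we identify the K\"ahler classes and prove Theorem A.
Theorem B is proven in Section \ref{sec:hkr}.

\section{Notations and conventions}
\label{sec:notation}

Here we collect the facts about quantum groups which are used throughout. The conventions are those of \cite{klsc, mat1}.

\subsection{Quantized enveloping algebras}

Let $\mathfrak{g}$ be a complex simple Lie algebra with simple roots $\{\alpha_i\}_{i \in I}$, Weyl group $W$ and Weyl vector $\rho$. Short roots have square length $2$ and $q_i := q^{(\alpha_i, \alpha_i)/2}$.
The Hopf algebra $U := U_q(\mathfrak{g})$ has generators $E_i, F_i, K_i^{\pm 1}$, with $[E_i, F_i] = (K_i - K_i^{-1})/(q_i - q_i^{-1})$ and
\[
\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i, \quad
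\Delta(F_i) = F_i \otimes 1 + K_i^{-1} \otimes F_i, \quad
S^2(x) = K_{2\rho} x K_{2\rho}^{-1}.
\]
We write $U = U^- U^0 U^+$ for the triangular decomposition, and $U^{\geq 0}$, $U^{\leq 0}$ for the Borel subalgebras.
The algebra involution $\iota$ given by $E_i \leftrightarrow F_i$ and $K_i \mapsto K_i^{-1}$ reverses the coproduct.

Fix a proper subset $J \subset I$. Let $U_L$ be generated by $U^0$ and the $E_j, F_j$ with $j \in J$, and let $U_{P^\pm}$ be generated by $U_L$ and $U^\pm$.
Let $\mathfrak{n}$ be the nilradical of the corresponding parabolic subalgebra of $\mathfrak{g}$, so that $n = \dim \mathfrak{n}$.
Unless stated otherwise, $U_L$-modules are sums of finite-dimensional weight modules of type $1$. They are semisimple, and the finite-dimensional ones are determined by their characters.

Let $p : U^{\geq 0} \to U^{\geq 0} \cap U_L$ be the Hopf algebra projection killing the $E_i$ with $i \notin J$. Define the subalgebras
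\[
N^+ := \{ x \in U^{\geq 0} : x_{(1)} \otimes p(x_{(2)}) = x \otimes 1 \}, \quad N^- := \iota(N^+).
\]
By Radford's theorem \cite{rad}, multiplication gives $N^+ \otimes (U^{\geq 0} \cap U_L) \cong U^{\geq 0}$. Hence $N^+$ has the character of the symmetric algebra of $\mathfrak{n}$, and multiplication gives bijections
\begin{equation}
\label{eq:parabolic}
N^\pm \otimes U_L \cong U_{P^\pm}, \quad N^\pm \otimes U_{P^\mp} \cong U.
\end{equation}

\subsection{Quantum flag manifolds}

Let $\cA := \C_q[G] \subset U^*$ be the span of the matrix coefficients of the simple modules $V(\lambda)$, with $\lambda$ dominant integral. We use the actions $(x \triangleright a)(y) = a(yx)$ and $(a \triangleleft x)(y) = a(xy)$ on $U^*$. The quantum flag manifold is
\[
\cB := \{ a \in \cA : x \triangleright a = \varepsilon(x) a \text{ for all } x \in U_L \}.
\]
It is a right $U$-module algebra, on which $\theta(a) = a \triangleleft K_{2\rho}$. We put $\cB^+ := \cB \cap \ker \varepsilon$.

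The elements of $\cB$ are functionals on the left $U$-module coalgebra $\cD := U \otimes_{U_L} \C$, which plays the role of the distributions supported at the base point. Elements of $U$ and their images in $\cD$ are denoted by the same symbol. A superscript $L$ denotes $U_L$-invariants.

A dominant weight $\lambda$ defines a line bundle on $X$ if $(\lambda, \alpha_j) = 0$ for $j \in J$. It is \emph{ample} if also $(\lambda, \alpha_i) > 0$ for $i \notin J$.

\subsection{The Bernstein-Gelfand-Gelfand resolution}

For a $U_L$-module $Y$ we set $M^\pm(Y) := U \otimes_{U_{P^\pm}} Y$, where the generators outside $U_L$ act on $Y$ by zero.
Let $W^J$ be the set of shortest elements in the cosets $W_J w$. For $w \in W^J$ let $L_w$ be the simple $U_L$-module of highest weight $w \cdot 0 = w\rho - \rho$.

\begin{theorem}[{\cite[Section 3]{hk2}}]
\label{thm:bgg}
The trivial $U$-module has a resolution $M^+_\bullet$ with
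\[
M^+_k = \bigoplus_{w \in W^J, \, \ell(w) = k} M^+(L_w).
\]
For $J = \emptyset$, the component of the differential from $w$ to $u$ is non-zero exactly when $w$ covers $u$ in the Bruhat order, written $u \lessdot w$.
The resolution for general $J$ is a quotient of this one, via the canonical projections for $w \in W^J$ and the zero maps for $w \notin W^J$.
\end{theorem}

Twisting by $\iota$ gives a second resolution $M^-_\bullet$, with summands $M^-(L_w^*)$.

\section{Invariant chains and formal forms}
\label{sec:forms}

In this section we introduce the invariant Hochschild complex and its completion along the diagonal. Then we filter the latter by the order of vanishing. For invariant cyclic complexes in general see \cite{khra}.

\subsection{Invariant chains}

Consider the following operators on $\cB^{\otimes m + 1}$. First,
\[
t(a_0 \otimes \cdots \otimes a_m) := \theta(a_m) \otimes a_0 \otimes \cdots \otimes a_{m-1}.
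\]
For $0 \leq i < m$ the face $\mm_i$ multiplies $a_i$ and $a_{i+1}$, while $\mm_m := \mm_0 t$.
For $0 \leq i \leq m + 1$ the map $s_i$ inserts $1$ in position $i$. The $s_i$ with $i \geq 1$ are the degeneracies.
The boundary $\hb := \sum_i (-1)^i \mm_i$ defines $HH^\theta_\bullet(\cB)$.

These operators make sense for arbitrary functionals on $\cD^{\otimes m + 1}$, by means of the coproduct, the counit and the action of $K_{2\rho}$.

\begin{definition}
The spaces of \emph{formal invariant chains} and of \emph{invariant chains} are
\[
\hat{Z}_m := \Hom_U(\cD^{\otimes m + 1}, \C), \quad Z_m := \hat{Z}_m \cap \cB^{\otimes m + 1}.
\]
We write $\Hinv_\bullet(\cB) := H_\bullet(Z, \hb)$. For a chain $f$ we put $(\ev f)(y) := f(1 \otimes y)$.
\end{definition}

\begin{lemma}
\label{lem:invariant}
1) $Z$ and $\hat{Z}$ are cyclic modules.

2) The map $\ev$ gives bijections $\hat{Z}_m \cong \Hom_{U_L}(\cD^{\otimes m}, \C)$ and $Z_m \cong (\cB^{\otimes m})^L$. It turns $\hb$ into the boundary of the bar complex with trivial coefficients.

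3) $\Hinv_\bullet(\cB) \cong \Tor^\cB_\bullet(\C, \C)^L$ is a direct summand of $HH^\theta_\bullet(\cB)$.
\end{lemma}

\begin{proof}
1) Only $t$ needs an argument. Invariance of $f$ is equivalent to $f(xy \otimes y') = f(y \otimes S(x) y')$ for all $x \in U$. Take $y \in \cD$ and $y' \in \cD^{\otimes m}$. Then $(tf)(y \otimes y') = f(y' \otimes K_{2\rho} y)$ and
\[
(tf)(y \otimes S(x) y') = f(y' \otimes S^2(x) K_{2\rho} y) = (tf)(xy \otimes y').
\]
So $tf$ is invariant. Also $t^{m+1} f = f$, since $t^{m+1}$ is the diagonal action of $K_{2\rho}$.

2) The inverse of $\ev$ sends $g$ to the functional $x \otimes y \mapsto g(S(x) y)$. This lies in $\cB^{\otimes m + 1}$ if $g \in (\cB^{\otimes m})^L$, since $U$ acts locally finitely on $\cB^{\otimes m}$. The claim about $\hb$ holds because $1 \in \cD$ is group-like and fixed by $K_{2\rho}$.

3) Apply $\ev$ to the whole twisted complex and project onto the $U_L$-invariants. This is a chain map which restricts to an isomorphism on $Z$.
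\end{proof}

\subsection{Formal forms}

We define the \emph{formal invariant forms} by
\[
\Omega^m := \bigcap_{0 \leq i < m} \ker \mm_i \subset \hat{Z}_m, \quad \dd := \sum_{i = 0}^{m + 1} (-1)^i s_i.
\]
This is a differential graded algebra. The product of $f \in \Omega^k$ and $g \in \Omega^m$ is
\[
(fg)(x_0 \otimes \cdots \otimes x_{k + m}) := f(x_0 \otimes \cdots \otimes x_{k (1)}) \, g(x_{k (2)} \otimes \cdots \otimes x_{k + m}).
\]
On $\cB^{\otimes \bullet + 1}$ the same formulae give the universal calculus, with $\dd a = 1 \otimes a - a \otimes 1$.

At the same time $\Omega$ is the Moore complex of the simplicial module $\hat{Z}$. So it is stable under $\hb$ and maps isomorphically onto the normalized complex, the quotient of $\hat{Z}$ by the degenerate chains. In this quotient $\dd$ becomes $s_0$.

\subsection{The order filtration}

Let $\Gamma := \mathbb{N}^{I \setminus J}$. For $\mu = \sum_i \mu_i \alpha_i$ put $\bar{\mu} := (\mu_i)_{i \notin J}$ and $\hgt(\mu) := \sum_{i \notin J} \mu_i$.
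We give the subspace $U^-_{-\mu} U^0 U^+_\nu$ the \emph{multidegree} $(\bar{\mu}, \bar{\nu}) \in \Gamma^2$ and the \emph{order} $\hgt(\mu + \nu)$.

The multidegree grades $U$ as a coalgebra and as a $U_L$-bimodule. Hence $\cD$ is a graded $U_L$-module coalgebra, and it is finite-dimensional in each order.

The product and the antipode of $U$ respect only the increasing filtration by order. Let $\bar{U}$ be the associated graded Hopf algebra, in which $[E_i, F_i] = 0$ for $i \notin J$.
It is $\Gamma^2$-graded and agrees with $U$ as a coalgebra and $U_L$-bimodule. It has $U_{P^\pm}$ both as Hopf subalgebras and as quotients, and it satisfies \eqref{eq:parabolic}. It acts on $\cD = \bar{U} \otimes_{U_L} \C$ by the leading terms of the action of $U$.

\begin{notation}
We denote by $R$ the graded dual algebra of $\cD$.
For $\gamma \in \Gamma^2$, the $\bar{U}$-invariant functionals on $\cD^{\otimes \bullet + 1}$ supported in multidegree $\gamma$ form a cyclic module $\bar{Z}_\gamma$. We denote its Moore complex by $\bar{\Omega}_\gamma$.
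Finally, $\cF^k \hat{Z}$ consists of the chains vanishing on all elements of order less than $k$.
\end{notation}

The proof of Lemma \ref{lem:invariant} applies to $\bar{U}$. It identifies $(\bar{\Omega}_\gamma, \hb)$ with the invariant part of the normalized bar complex of $R$ in multidegree $\gamma$. In particular $\bar{\Omega}_\gamma$ is finite-dimensional.

\begin{lemma}
\label{lem:graded}
The $\cF^k \hat{Z}$ form a complete filtration by cyclic submodules, and the $\cF^k \Omega$ are differential ideals. The map $\ev$ is a filtered isomorphism. As cyclic modules we have $\cF^k \hat{Z} / \cF^{k+1} \hat{Z} \cong \bigoplus_\gamma \bar{Z}_\gamma$, where $\gamma$ runs over the multidegrees of order $k$.
\end{lemma}

\begin{proof}
The first claim holds because the coproduct, the counit and $K_{2\rho}$ are homogeneous. The second follows from the formula for $\ev^{-1}$. Restriction to the elements of order $k$ gives a map of cyclic modules as in the third claim, and it becomes the identity under $\ev$.
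\end{proof}

\section{Cohomology of formal forms}
\label{sec:derham}

In this section we compute the cohomology of $(\Omega, \dd)$ and of its graded pieces, by replacing a bar resolution with a much smaller one.

Let $\mathcal{M}$ be the category of $U$-modules whose restriction to $U_L$ is of the type fixed in Section \ref{sec:notation}. The induced modules $U \otimes_{U_L} Y$ are projective in $\mathcal{M}$.
Recall the tensor identity: induction from a Hopf subalgebra commutes with tensoring, on either side, by a module over the larger algebra.

\begin{lemma}
\label{lem:tensor}
For arbitrary $U_L$-modules $Y$ and $Y'$, not necessarily semisimple, the natural maps $U \otimes_{U_L} (Y \otimes Y') \to M^\pm(Y) \otimes M^\mp(Y')$ are isomorphisms. The same holds for $\bar{U}$.
\end{lemma}

\begin{proof}
By \eqref{eq:parabolic}, the restriction of $M^-(Y')$ to $U_{P^+}$ is $U_{P^+} \otimes_{U_L} Y'$. The tensor identity then gives $U_{P^+} \otimes_{U_L} (Y \otimes Y') \cong Y \otimes M^-(Y')$. Now induce to $U$ and use the tensor identity again. The other cases are identical.
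\end{proof}

The modules $\cD^{\otimes m + 1} \cong U \otimes_{U_L} \cD^{\otimes m}$ form a complex under the alternating sum of counits. It is a projective resolution of $\C$, with contracting homotopy $y \mapsto 1 \otimes y$. Therefore
\[
H^\bullet(\Omega, \dd) = \Ext^\bullet_{\mathcal{M}}(\C, \C).
\]
The product of forms is the Alexander-Whitney cup product. So in cohomology it is graded-commutative and agrees with the Yoneda product, see \cite{sua}.

For $w \in W^J$ write $\gamma_w := (\overline{\rho - w\rho}, \overline{\rho - w\rho}) \in \Gamma^2$.

\begin{proposition}
\label{prop:derham}
1) $H^\bullet(\Omega, \dd)$ has a basis $\{\xi_w\}_{w \in W^J}$, with $\xi_w$ of degree $2\ell(w)$.

2) Pull-back to the full flag manifold is an injective algebra map on cohomology, and it sends $\xi_w$ to a non-zero multiple of $\xi_w$.

3) $\dim H^m(\bar{\Omega}_\gamma, \dd)$ is the number of $w \in W^J$ with $2\ell(w) = m$ and $\gamma_w = \gamma$.
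\end{proposition}

\begin{proof}
1) By Theorem \ref{thm:bgg} and Lemma \ref{lem:tensor}, the complex $\cP := M^+_\bullet \otimes M^-_\bullet$ is a projective resolution of $\C$. Its summands are
\[
\cP_{u, v} := M^+(L_u) \otimes M^-(L_v^*) \cong U \otimes_{U_L} (L_u \otimes L_v^*),
\]
placed in degree $\ell(u) + \ell(v)$. We have $\dim \Hom_U(\cP_{u, v}, \C) = \delta_{u v}$. So $\Hom_U(\cP, \C)$ lives in even degrees and has zero differential. We let $\xi_w$ be a non-zero invariant functional on $\cP_{w, w}$, extended by zero.

2) Pull-back is induced by the quotient map between the two coalgebras $\cD$, so it is multiplicative. By uniqueness of comparison maps up to homotopy, it is also induced by the quotient map between the two resolutions $\cP$, which is surjective on $\cP_{w, w}$ for $w \in W^J$.

3) Restrict $M^\pm_\bullet$ to $U_{P^\mp}$ and pull back along $\bar{U} \to U_{P^\mp}$. By \eqref{eq:parabolic} we obtain resolutions by the corresponding induced $\bar{U}$-modules. They are graded: a vector of weight $-\mu$ in $M^+_\bullet$ has multidegree $(\bar{\mu}, 0)$, and a vector of weight $\nu$ in $M^-_\bullet$ has multidegree $(0, \bar{\nu})$. Now repeat the proof of 1) for graded $\bar{U}$-modules.
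\end{proof}

\section{Computation of the invariant Hochschild homology}
\label{sec:hochschild}

In this section we compute $\Tor^\cB(\C, \C)$ and deduce that the completion does not change the Hochschild homology.

\subsection{Passing to the big cell}

Every element of $\cA$ vanishes in high order, hence $\cB \subset R$. The next result is a variant of the description of the quantum big cell as a localization, see \cite{dcly, jos}.

\begin{proposition}
\label{prop:local}
The algebra $\cB$ separates the points of $\cD$, and the inclusion $\cB \subset R$ induces an isomorphism $\Tor^\cB_\bullet(\C, \C) \cong \Tor^R_\bullet(\C, \C)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the ample weight with $(\lambda, \cdot) = 6 \, \hgt$, and let $\chi$ be the corresponding character of $U_L$.
By Lemma \ref{lem:tensor} we have $\cD \cong M^+(\chi^k) \otimes M^-(\chi^{-k})$. An element of order at most $k$ goes to a sum of tensors whose factors lie within height $k$ of the generators.
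The kernel of $M^+(\chi^k) \to V(k\lambda)$ is generated by the singular vectors $F_i^{k(\lambda, \alpha_i^\vee) + 1} \otimes 1$ with $i \notin J$, so it lies beyond height $k$. The same holds for $M^-(\chi^{-k}) \to V(k\lambda)^*$.
Hence the map $\cD \to V(k\lambda) \otimes V(k\lambda)^*$ is injective in orders at most $k$. Its coordinates belong to $\cB$, which gives the first claim.

Let $z \in \cA$ be the matrix coefficient of $V(\lambda)$ between the highest weight vector and its dual. It vanishes on $U^-_{-\mu} U^0 U^+_\nu$ unless $\mu = \nu = 0$. For $f \in U^*$ and $x \in U^-_{-\mu} K_\beta U^+_\nu$ the coproduct formulae give
\[
(z f)(x) = q^{(\lambda, \beta - \mu)} f(x), \quad (f z)(x) = q^{(\lambda, \beta + \nu)} f(x).
\]
So $z$ is invertible in $U^*$, and $f \mapsto z f z^{-1}$ multiplies the component of order $k$ by $q^{-6k}$.

Put $\cB_k := \{ a \in \cA : x \triangleright a = \chi^k(x) a \text{ for } x \in U_L \}$, so that $z \in \cB_1$. The increasing union $R' := \bigcup_{k \geq 0} \cB_k z^{-k}$ is contained in $R$. It is stable under $f \mapsto z f z^{-1}$, hence graded by order. It contains $\cB$, so it separates the points of each of the finite-dimensional components of $\cD$. Therefore $R' = R$.

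Let $u^i_j$ be the matrix coefficients of $V(k\lambda)$ in a weight basis, with $1$ labelling the highest weight. Then $u^i_1 \in \cB_k$ and $S(u^1_i) \in \cB_{-k}$, and every $a \in \cB_k$ satisfies
\[
a = \sum_i \big( a S(u^1_i) \big) u^i_1.
\]
This shows that $\cB_k$ is a projective left $\cB$-module, and that $\cB_k \cap \ker \varepsilon = \cB^+ \cB_k$. Passing to the union, $R$ is a flat left $\cB$-module with $\C \otimes_\cB R = \C$. Thus $- \otimes_\cB R$ takes a projective resolution of $\C$ over $\cB$ to one over $R$.
\end{proof}

\subsection{Homology of the big cell}

Let $R^+$ and $R^-$ be the subalgebras of $R$ with multidegrees in $\Gamma \times 0$ and $0 \times \Gamma$. They are the graded duals of the coalgebras $U_{P^\mp} \otimes_{U_L} \C$.
Dualizing Lemma \ref{lem:tensor} for $\bar{U}$, we see that multiplication gives bijections
\begin{equation}
\label{eq:factor}
R^+ \otimes R^- \cong R \cong R^- \otimes R^+.
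\end{equation}

\begin{proposition}
\label{prop:tor}
We have $\Tor^R_\bullet(\C, \C) \cong \Tor^{R^+}_\bullet(\C, \C) \otimes \Tor^{R^-}_\bullet(\C, \C)$, compatibly with all gradings. As $U_L$-modules,
\[
\Tor^R_m(\C, \C) \cong \bigoplus_{u, v \in W^J, \ \ell(u) + \ell(v) = m} L_u^* \otimes L_v,
\]
where the summand $L_u^* \otimes L_v$ has multidegree $(\overline{\rho - u\rho}, \overline{\rho - v\rho})$.
\end{proposition}

\begin{proof}
It suffices to keep track of weights and multidegrees.
Let $Q$ be the graded bar resolution of the right $R$-module $\C$, and view $R^-$ as a quotient of $R$. By \eqref{eq:factor} we have $Q' := Q \otimes_R R^- = Q \otimes_{R^+} \C$, and the homology of $Q'$ is $\Tor^{R^+}(\C, \C)$. This lies in multidegrees $\Gamma \times 0$.
Hence the projection of $Q'$ onto its part $Q''$ in these multidegrees is a quasi-isomorphism of right $R^-$-modules, where $R^-$ acts on $Q''$ through the augmentation. Since $Q'$ is free over $R^-$, we get $Q \otimes_R \C \simeq Q'' \otimes^{\mathbf{L}}_{R^-} \C$. This is the first claim.

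Next we use the Drinfeld pairing $\tau : U^{\geq 0} \times U^{\leq 0} \to \C$, in the version
\[
\tau(x, y y') = \tau(x_{(1)}, y) \tau(x_{(2)}, y'), \quad \tau(x x', y) = \tau(x, y_{(2)}) \tau(x', y_{(1)}).
\]
It pairs only opposite weights and is non-degenerate on $U^+_\mu \times U^-_{-\mu}$.
For $x \in N^+$ and $y' \in U^{\leq 0} \cap U_L$, the definition of $N^+$ gives $\tau(x, y y') = \tau(x, y) \varepsilon(y')$. So $x \mapsto \tau(x, \cdot)$ is an anti-homomorphism $N^+ \to R^+$. It is injective because $N^+ \subset \bigoplus_\mu U^+_\mu K_\mu^{-1}$, and it is bijective by comparing characters.

By \eqref{eq:parabolic}, the complex $M^-_\bullet$ is a free resolution of $\C$ over $N^+$, and $\C \otimes_{N^+} M^-(L_w^*) = L_w^*$. This is the quotient by the weight spaces of non-minimal height, which form a $U_L$-submodule. So the induced differential is $U_L$-linear, and it vanishes since the $L_w$ are pairwise non-isomorphic.
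Hence $\Tor^{R^+}_k(\C, \C)$ has the character of $\bigoplus_{\ell(w) = k} L_w^*$, and its multidegrees are determined by its weights. Finally, $\iota$ gives an anti-isomorphism $R^+ \to R^-$ which changes the sign of the weights.
\end{proof}

\begin{corollary}
\label{cor:same}
The inclusion $Z \subset \hat{Z}$ induces $\Hinv_\bullet(\cB) \cong H_\bullet(\Omega, \hb)$. For $\Omega$ and for each $\bar{\Omega}_\gamma$, the homologies for $\hb$ and for $\dd$ have the same dimension in every degree.
\end{corollary}

\begin{proof}
Under $\ev$, the complex $(\hat{Z}, \hb)$ is the product over all multidegrees of the invariant bar complex of $R$. By Proposition \ref{prop:tor} its homology has one basis element for each $w \in W^J$, of degree $2\ell(w)$ and multidegree $\gamma_w$. Now apply Propositions \ref{prop:local} and \ref{prop:derham}.
\end{proof}

\section{Harmonic forms and the wedge product}
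\label{sec:harmonic}

In this section we turn the equality of dimensions just obtained into a canonical isomorphism. An element killed by both differentials will be called \emph{harmonic}.

\subsection{The Karoubi operator}

The operator $\kappa := 1 - \hb \dd - \dd \hb$ commutes with $\hb$ and $\dd$. The following lemma is due to Cuntz and Quillen \cite{cuqu} in the case of the universal calculus.

\begin{lemma}
\label{lem:karoubi}
There is a decomposition $\Omega = \Omega' \oplus \Omega''$, stable under $\hb$ and $\dd$, in which $\Omega'$ is the generalized $1$-eigenspace of $\kappa$ and $\Omega''$ is acyclic for both differentials. On the degree $m$ part of $\Omega'$, Connes' operator $\hB$ equals $(m + 1) \dd$. The same holds, functorially, for the Moore complex of any cyclic module.
\end{lemma}

\begin{proof}
On chains of degree $m$ put $T := (-1)^m t$. We have $\hb s_0 + s_0 \hb' = 1 - T$, where $\hb'$ omits the last face. Modulo degenerate chains this gives $\dd \hb \dd x = s_0 (1 - T) x$, that is $\kappa s_0 x = s_0 T x$. Hence in degree $m$
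\[
\kappa^{m + 1} \dd = \dd, \quad \hB = s_0 \sum_{j = 0}^m T^j = \sum_{j = 0}^m \kappa^j \dd.
\]
It follows that $(\kappa^{(m+1)!} - 1)(1 - \kappa) = 0$ in degree $m$, which gives the decomposition. On $\Omega''$ the operator $\hb \dd + \dd \hb$ is invertible, so both differentials are acyclic. On $\dd \Omega'$ the operator $\kappa$ is unipotent and of finite order in each degree, hence equal to $1$.
\end{proof}

So $(\Omega', \hb, \hB)$ is a mixed complex, meaning that the two differentials anticommute \cite[Section 2.5]{lod}. It contains all harmonic forms, and on it $\hB$ and $\dd$ have the same kernel and image.

\subsection{Pure mixed complexes}

Call a finite-dimensional mixed complex $M$ \emph{even} if its homologies for $\hb$ and for $\hB$ both vanish in odd degrees. Let $H$ be the even homology of $\hb + \hB$.
For $m$ even, let $H^{\geq m}$ and $H^{\leq m}$ consist of the classes with a representative in degrees $\geq m$ and $\leq m$, respectively.
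The two spectral sequences of the periodic complex degenerate by parity. So taking the component of degree $m$ gives isomorphisms
\begin{equation}
\label{eq:hodge}
H^{\geq m} / H^{\geq m + 2} \cong H_m(M, \hb), \quad H^{\leq m} / H^{\leq m - 2} \cong H^m(M, \hB).
\end{equation}
We call $M$ \emph{pure} if it is even and $H = H^{\leq m} \oplus H^{\geq m + 2}$ for all even $m$.

\begin{lemma}
\label{lem:pure}
1) If $M$ is pure, the maps from its harmonic elements of degree $m$ to $H_m(M, \hb)$ and to $H^m(M, \hB)$ are surjective and have the same kernel.

2) An extension of two pure complexes is pure.

3) Let $M$ be even, with $\dim H_m(M, \hb) = \dim H^m(M, \hB)$ for all $m$. If there is a morphism from $M$ to a pure complex which is injective on $\hB$-cohomology, then $M$ is pure.
\end{lemma}

\begin{proof}
1) We may assume that $m$ is even. By purity, $H^{\geq m} \cap H^{\leq m}$ maps isomorphically onto both quotients in \eqref{eq:hodge}. It remains to represent its elements by harmonic ones.
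Let $x$ and $y$ be representatives of the same class, in degrees $\geq m$ and $\leq m$. Write $x - y = (\hb + \hB) z$ with $z$ odd. Then
\[
x - (\hb + \hB) z_{> m} = y + (\hb + \hB) z_{< m}
\]
is a cycle concentrated in degree $m$, hence it is harmonic.

2) The long exact sequences show that the extension is even, and that both homologies form short exact sequences. By \eqref{eq:hodge}, so do the spaces $H^{\leq m}$, $H^{\geq m + 2}$ and $H$. Now apply the five lemma to $H^{\leq m} \oplus H^{\geq m + 2} \to H$.

3) By \eqref{eq:hodge} the induced map on $H$ is injective. It preserves both filtrations, so $H^{\leq m} \cap H^{\geq m + 2} = 0$ for $M$. By assumption the dimensions of these two spaces add up to $\dim H$.
\end{proof}

\subsection{The wedge product}

We can now prove the key result.

\begin{theorem}
\label{thm:harmonic}
Every class in $H_m(\Omega, \hb)$ and every class in $H^m(\Omega, \dd)$ has a harmonic representative. A harmonic form is a $\hb$-boundary if and only if it is $\dd$-exact.
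\end{theorem}

\begin{proof}
Choose $k$ larger than the orders of all the $\gamma_w$, both for $J$ and for $\emptyset$. Put $M' := \cF^k \Omega'$ and $M := \Omega' / M'$, so that $M$ is finite-dimensional.
The complex $M'$ is complete, and its graded pieces are acyclic for both differentials by Lemma \ref{lem:graded}, Proposition \ref{prop:derham} and Corollary \ref{cor:same}. Hence $M'$ is acyclic for both, and $M$ has the same two homologies as $\Omega$.

We claim that $M$ is pure. First let $J = \emptyset$. Then $M$ is an iterated extension of the complexes $\bar{\Omega}'_\gamma$, and the multidegrees $\gamma_w$ are pairwise distinct. So for each $\bar{\Omega}'_\gamma$ either both homologies vanish, or both are one-dimensional and lie in the same even degree. Such a complex is pure by \eqref{eq:hodge}, and then $M$ is pure by part 2) of Lemma \ref{lem:pure}.
For general $J$, pull-back to the full flag manifold preserves $\cF^k$, since the height for $J$ is at most the height for $\emptyset$. By Proposition \ref{prop:derham} and Corollary \ref{cor:same} we can apply part 3) of Lemma \ref{lem:pure}.

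By part 1) of the lemma, the theorem holds for $M$. It remains to lift harmonic elements from $M$ to $\Omega'$.
We first show, by induction on the degree, that every harmonic $y \in M'$ lies in $\hB \hb M'$. Write $y = \hB y_1$ in $M'$. Then $\hb y_1$ is harmonic of lower degree, so $\hb y_1 = \hb \hB y_2$. Thus $y_1 - \hB y_2 = \hb y_3$, and $y = \hB \hb y_3$.
Now a harmonic element of $M$ has a lift $x$ with $\hb x = 0$, by acyclicity of $M'$. Then $\hB x \in M'$ is harmonic, so $\hB x = \hB \hb y$ with $y \in M'$. The element $x - \hb y$ is a harmonic lift.
\end{proof}

Harmonic representatives therefore give a canonical isomorphism
\begin{equation}
\label{eq:canonical}
\Hinv_\bullet(\cB) \cong H_\bullet(\Omega, \hb) \cong H^\bullet(\Omega, \dd).
\end{equation}

\begin{definition}
\label{def:wedge}
Represent two classes in $\Hinv_\bullet(\cB)$ by harmonic forms $f$ and $g$. Their \emph{wedge product} is the Hochschild class of any harmonic form $h$ such that $fg - h$ is $\dd$-exact.
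\end{definition}

By Theorem \ref{thm:harmonic} this is well defined, and \eqref{eq:canonical} is an isomorphism of algebras. So $\wedge$ is associative, commutative and compatible with pull-back.

\section{The ring structure}
\label{sec:ring}

In this section we identify $H^\bullet(\Omega, \dd)$ with the classical cohomology ring. An abstract isomorphism is to be expected from the comparison of the quantum and classical categories $\mathcal{O}$ in \cite{anma}. We need an explicit one, and we obtain it by proving a Chevalley formula. Until Theorem \ref{thm:ring} we take $J = \emptyset$.

\subsection{Multiplication by classes of degree two}

Let $m_\nu$ generate the Verma module $M(\nu)$ of highest weight $\nu$. Let $\langle \cdot, \cdot \rangle$ be the Shapovalov form for the anti-involution $S^{-1} \iota$, with $\langle m_\nu, m_\nu \rangle = 1$.
Write $m_w$ and $m^-_w$ for the generators of the summands of $M^\pm_\bullet$. The differentials have the form
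\[
\delta^+ m_w = \sum_{u \lessdot w} y_{uw} m_u, \quad \delta^- m^-_w = \sum_{u \lessdot w} \iota(y_{uw}) m^-_u,
\]
where $y_{uw} \in U^-$ and $y_{uw} m_u$ is a non-zero singular vector. We normalize $y_{e, s_a} = F_a$, where $s_a$ now denotes a simple reflection.
The module $\cP_{u, v}$ is generated by $g_{u, v} := m_u \otimes m^-_v$, and its differential is $\delta = \delta^+ \otimes 1 + (-1)^{\ell(u)} 1 \otimes \delta^-$. We normalize $\xi_w(g_{w, w}) = 1$.

\begin{notation}
For real weights $\lambda$ and $\nu$ we put
\[
\mathsf{c}(\lambda) := \sum_{a \in I} \frac{2 (\lambda, \alpha_a)}{q_a^{-1} - q_a} \, \xi_{s_a}, \quad
\phi_{uw}(\nu) := \langle y_{uw} m_\nu, y_{uw} m_\nu \rangle.
\]
We write $\phi'_{uw}(\lambda)$ for the derivative of $\phi_{uw}$ at $u \cdot 0$ in the direction $\lambda$, divided by $\log q$.
\end{notation}

\begin{lemma}
\label{lem:multiplication}
We have $\mathsf{c}(\lambda) \xi_u = (-1)^{\ell(u)} \sum_{u \lessdot w} \phi'_{uw}(\lambda) \xi_w$.
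\end{lemma}

\begin{proof}
We lift the differential to a deformation and square it, as in the construction of Eisenbud's operators \cite{eis}.
Let $\tilde{M}_u$ be the Verma module over $\C[\epsilon]/(\epsilon^2)$ whose generator satisfies $K_\mu m_u = q^{(\mu, u \cdot 0)} (1 + \epsilon (\mu, \lambda)) m_u$.
By Lemma \ref{lem:tensor}, the module $\tilde{\cP}_{u, v} := \tilde{M}_u \otimes M^-(L_v^*)$ is induced from $U^0$, with generator $g_{u, v}$.
So we can lift $\delta^+ \otimes 1$ by $g_{w, v} \mapsto \sum_u y_{uw} m_u \otimes m^-_v$, while $1 \otimes \delta^-$ makes sense as it stands.
The resulting lift satisfies $\tilde{\delta}^2 = \epsilon \, \zeta$, for a chain map $\zeta : \cP_\bullet \to \cP_{\bullet - 2}$. The Yoneda product of $\xi_u$ with the class $\xi_e \circ \zeta$ is $\xi_u \circ \zeta$.

The component of $\tilde{\delta}^2 g_{w, w}$ in $\tilde{\cP}_{u, u}$ vanishes unless $u \lessdot w$. In that case put $x := \iota(y_{uw})$ and $v := y_{uw} m_u$. Since $m_w \otimes x m^-_u = x \, g_{w, u}$, this component is
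\[
(-1)^{\ell(u)} \big( v \otimes x m^-_u - x (v \otimes m^-_u) \big).
\]
We expand $v \otimes x m^-_u = x_{(2)} (S^{-1}(x_{(1)}) v \otimes m^-_u)$. The term $1 \otimes x$ of $\Delta(x)$ cancels $x(v \otimes m^-_u)$. In all other terms $S^{-1}(x_{(1)}) v$ is divisible by $\epsilon$, because $v$ is singular modulo $\epsilon$.
After dividing by $\epsilon$ and applying the invariant functional $\xi_u$, only the term with $x_{(2)} \in U^0$ survives. Since $S^{-1}(x) v = \epsilon \, \phi'_{uw}(\lambda) m_u$, we get
\[
\xi_u(\zeta g_{w, w}) = (-1)^{\ell(u)} \phi'_{uw}(\lambda).
\]
For $u = e$ and $w = s_a$ we have $S^{-1}(x) v = -K_a^{-1} E_a F_a m_e$, which gives $\xi_e \circ \zeta = \mathsf{c}(\lambda)$.
\end{proof}

\subsection{The derivative of the Shapovalov form}

We use the following results on quantum Verma modules with real highest weights. See the chapter on category $\mathcal{O}$ in \cite{voyu}, and \cite[Chapter 4]{jos}.
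\begin{itemize}
\item[(a)] If $\beta > 0$ is a root and $(\nu + \rho, \beta^\vee) = k$ is a positive integer, then the singular vectors of weight $\nu - k\beta$ in $M(\nu)$ form a line.
\item[(b)] If the simple module of highest weight $w \cdot 0$ occurs in $M(u \cdot 0)$, then $u \leq w$.
\item[(c)] The Shapovalov determinant has the same real zeros, with multiplicities, as the classical one. Hence the Jantzen filtration $\{M^i\}$ of $M(u \cdot 0)$ along the line $u \cdot 0 + r\rho$ satisfies
\[
\sum_{i > 0} \ch M^i = \sum_{\beta > 0, \ s_\beta u > u} \ch M(s_\beta u \cdot 0).
\]
Here $M^1$ is the maximal submodule, and $r^{-1} \langle \cdot, \cdot \rangle$ induces at $r = 0$ a non-degenerate contravariant form on $M^1 / M^2$.
\end{itemize}

\begin{lemma}
\label{lem:shapovalov}
Let $u \lessdot w = s_\beta u$ with $\beta > 0$. Then the linear form $\phi'_{uw}$ is a non-zero multiple of $\lambda \mapsto (\lambda, \beta^\vee)$.
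\end{lemma}

\begin{proof}
Consider the hyperplane through $u \cdot 0$ orthogonal to $\beta$. By (a), the linear equations for singular vectors have constant rank along it. So near $u \cdot 0$ there is a smooth family of singular vectors $y(\nu) m_\nu$ with $y(u \cdot 0) = y_{uw}$.
These lie in the radical of the form. Differentiating $\langle y(\nu) m_\nu, y_{uw} m_\nu \rangle = 0$ at $u \cdot 0$, the term containing the derivative of $y$ vanishes. Hence $\phi'_{uw}(\lambda) = 0$ whenever $(\lambda, \beta) = 0$.

It remains to show that $\phi'_{uw}(\rho) \neq 0$. Let $V$ be the simple module of highest weight $w \cdot 0$. Since $w$ covers $u$, by (b) it occurs exactly once in the sum in (c). So it occurs once in $M^1 / M^2$ and not in $M^2$. In particular it occurs in the submodule $Y \subset M^1 / M^2$ generated by $y_{uw} m_u$.
If $\phi'_{uw}(\rho) = 0$, then the highest weight vector of $Y$ is isotropic, and so $Y \subset Y^\perp$. Then $\ch (M^1 / M^2) = 2 \ch Y + \ch(Y^\perp / Y)$ contains $V$ twice, a contradiction.
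\end{proof}

\subsection{Comparison with the classical ring}

Let $\sigma_w$ be the Schubert class of the full flag manifold attached to $w^{-1}$. Recall from \cite{bgg} that its complex cohomology is generated by the classes $c_1(\lambda)$, that $H^\bullet(X, \C)$ is the span of the $\sigma_w$ with $w \in W^J$, and that
\begin{equation}
\label{eq:chevalley}
c_1(\lambda) \sigma_u = \sum_{u \lessdot w = s_\beta u} (\lambda, \beta^\vee) \sigma_w.
\end{equation}

\begin{theorem}
\label{thm:ring}
For $J = \emptyset$ there is a unique isomorphism of graded algebras $H^\bullet(X, \C) \cong H^\bullet(\Omega, \dd)$ with $c_1(\lambda) \mapsto \mathsf{c}(\lambda)$. It sends $\sigma_w$ to a multiple of $\xi_w$, and it restricts to such an isomorphism for every $J$.
\end{theorem}

\begin{proof}
By the two previous lemmata there are non-zero constants $a_{uw}$ such that
\[
\mathsf{c}(\lambda) \xi_u = \sum_{u \lessdot w = s_\beta u} a_{uw} (\lambda, \beta^\vee) \xi_w.
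\]
A Bruhat interval $[u, w]$ of length two has exactly two middle elements $v_1, v_2$. Write $v_i = s_{\beta_i} u$ and $w = s_{\beta'_i} v_i$ with positive roots $\beta_i, \beta'_i$.
Since the classes $\mathsf{c}(\lambda)$ commute, the coefficient of $\xi_w$ in $\mathsf{c}(\lambda) \mathsf{c}(\mu) \xi_u$ is symmetric in $\lambda$ and $\mu$. This means that
\[
\sum_{i = 1, 2} a_{u v_i} a_{v_i w} \, \beta_i^\vee \wedge \beta_i^{\prime \vee} = 0.
\]
By \eqref{eq:chevalley} the same relation holds with all constants equal to $1$. The bivectors are non-zero because $\beta_i \neq \beta'_i$. Therefore $a_{u v_1} a_{v_1 w} = a_{u v_2} a_{v_2 w}$.

Bruhat intervals are shellable \cite{bjwa}, so any two maximal chains from $e$ to $w$ are connected by changing one element at a time. Hence the product $a_w$ of the constants along such a chain depends only on $w$.
The elements $a_w \xi_w$ satisfy \eqref{eq:chevalley}. So the linear isomorphism $\sigma_w \mapsto a_w \xi_w$ preserves the unit and intertwines multiplication by $c_1(\lambda)$ and by $\mathsf{c}(\lambda)$. As the $c_1(\lambda)$ generate, it is an algebra map and it is unique. The last claim follows from part 2) of Proposition \ref{prop:derham}.
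\end{proof}

\section{K\"ahler classes and volume forms}
\label{sec:kahler}

In this section we locate the $2$-cycles of \cite{mat1} inside the cohomology ring. We use Matassa's functionals
\[
\eta_a(f) := f(1 \otimes F_a \otimes E_a), \quad a \in I.
\]
Since $F_a$ and $E_a$ are primitive in $\cD$, these vanish on the boundaries and on the degenerate chains of $\hat{Z}$.

\begin{proposition}
\label{prop:degree-two}
Under \eqref{eq:canonical} and Theorem \ref{thm:ring}, a class $[f] \in \Hinv_2(\cB)$ corresponds to $c_1(\mu)$, where $\mu$ is the complex weight with $(\mu, \alpha_a) = (q_a^{-1} - q_a) \eta_a(f)$.
\end{proposition}

\begin{proof}
We may assume that $J = \emptyset$ and that $f$ is harmonic. Define a comparison map $\Phi : \cP \to \cD^{\otimes \bullet + 1}$ by $\Phi(g_{e, e}) = 1$ and, inductively, $\Phi(g_{u, v}) = 1 \otimes \Phi(\delta g_{u, v})$. For $s = s_a$ we have
\[
\delta g_{s, e} = F_a g_{e, e}, \quad \delta g_{e, s} = E_a g_{e, e}, \quad \delta g_{s, s} = F_a g_{e, s} - E_a g_{s, e}.
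\]
Since $E_a F_a = F_a E_a$ in $\cD$, we find
\[
\begin{split}
\Phi(g_{s, s}) & = 1 \otimes \big( F_a (1 \otimes E_a) - E_a (1 \otimes F_a) \big) \\
& = 1 \otimes F_a \otimes E_a - q_a^{-2} \, 1 \otimes E_a \otimes F_a.
\end{split}
\]
On the other hand, in $\cD$ we have
\[
\Delta(F_a E_a) = F_a E_a \otimes 1 + 1 \otimes F_a E_a + F_a \otimes E_a + q_a^{-2} E_a \otimes F_a.
\]
So $(\hb f)(1 \otimes F_a E_a) = 0$ reads $\eta_a(f) + q_a^{-2} f(1 \otimes E_a \otimes F_a) = 0$. Hence $f(\Phi g_{s, s}) = 2 \eta_a(f)$, and the cohomology class of $f$ is $\sum_a 2 \eta_a(f) \xi_{s_a} = \mathsf{c}(\mu)$.
\end{proof}

Let $\lambda$ be a dominant weight defining a line bundle on $X$. Let $u^i_j$ be the matrix coefficients of $V(\lambda)$ in an orthonormal weight basis, with $1$ labelling the highest weight. The projection $\mathsf{Q} := (u^i_1 u^{j*}_1)_{i, j}$ has entries in $\cB$. By \cite[Propositions 5.1 and 6.11]{mat1}, the chain
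\[
C(\mathsf{Q}) := \mathrm{Tr} \big( K_{2\rho} (2\mathsf{Q} - \mathrm{Id}) \otimes \mathsf{Q} \otimes \mathsf{Q} \big)
\]
is a normalized twisted cycle, and
\begin{equation}
\label{eq:pairing}
\eta_a(C(\mathsf{Q})) = q^{(2\rho - \alpha_a, \lambda)} \frac{q^{(\lambda, \alpha_a)} - q^{-(\lambda, \alpha_a)}}{q_a - q_a^{-1}}.
\end{equation}
It is invariant, because $\mathsf{Q} \triangleleft x = x_{(1)} \mathsf{Q} S(x_{(2)})$ as matrices and $S(x_{(2)}) K_{2\rho} x_{(1)} = \varepsilon(x) K_{2\rho}$. Its class is $\omega_\lambda \in \Hinv_2(\cB)$.

\begin{proof}[Proof of Theorem A]
Part 1) is Lemma \ref{lem:invariant} and Definition \ref{def:wedge}. The isomorphism in part 2) is given by \eqref{eq:canonical} and Theorem \ref{thm:ring}. By Proposition \ref{prop:degree-two} and \eqref{eq:pairing}, it sends $\omega_\lambda$ to $c_1(\lambda_q)$.

Let $\lambda$ be ample. Since $0 < q < 1$, the number $(\lambda_q, \alpha_i)$ is zero for $i \in J$ and positive for $i \notin J$. So $c_1(\lambda_q)$ is a K\"ahler class on $X$. Part 3) now follows from the classical hard Lefschetz theorem and the degree formula $\int_X c_1(\mu)^n = n! \prod_\beta (\mu, \beta) / (\rho, \beta)$, which is the leading term of Weyl's dimension formula. The class stays non-zero in $HH^\theta_{2n}(\cB)$ by part 1).
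\end{proof}

\begin{example}
On the quantum $2$-sphere, with fundamental weight $\varpi$, we get $(k\varpi)_q = (q^{-k} - q^k) \varpi$. Hence $\omega_{k\varpi} = [k]_q \, \omega_\varpi$, in agreement with \cite[Section 7]{mat1}.

On any full flag manifold, the classes $x_i := \omega_{\varpi_i}$ of the fundamental weights generate $\Hinv_\bullet(\cB)$. For $\mathfrak{sl}(3)$ we have $(\varpi_i)_q = (1 - q^2) \varpi_i$, so that
\[
x_1 \wedge x_2 = x_1^{\wedge 2} + x_2^{\wedge 2}, \quad x_1^{\wedge 3} = 0, \quad x_1^{\wedge 2} \wedge x_2 = (1 - q^2)^3 \, \mathrm{vol}.
\]
\end{example}

\section{A Hochschild-Kostant-Rosenberg theorem}
\label{sec:hkr}

In this last section we pass from invariant classes to arbitrary forms. Braided Hochschild homology goes back to Baez \cite{baez} and Akrami and Majid \cite{akma}. It was studied for transmuted quantum groups in \cite{hakr}.

\subsection{Braided Hochschild homology}

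The algebra $\cB$ is a Yetter-Drinfeld module over $\cA$, with coaction $\Delta : \cB \to \cA \otimes \cB$ and action $h \rightharpoonup a := h_{(1)} a S(h_{(2)})$. The braiding is $\Psi(y \otimes a) = (y_{(-1)} \rightharpoonup a) \otimes y_{(0)}$.
To define the braided boundary $\hb_\Psi$ on $\cB^{\otimes m + 1}$ we replace $t$ by the braiding which moves the last factor to the front. Since $(h_{(1)} \rightharpoonup a) h_{(2)} = h a$, the last face becomes
\begin{equation}
\label{eq:last-face}
a_0 \otimes y \otimes a_m \mapsto a_0 \, (y_{(-1)} \rightharpoonup a_m) \otimes y_{(0)}, \quad y \in \cB^{\otimes m - 1}.
\end{equation}
We denote the homology by $\Hbr_\bullet(\cB)$.

We use Takeuchi's equivalence \cite{tak, musc}. The fibre functor $\mathcal{E} \mapsto \mathcal{E} / \cB^+ \mathcal{E}$ is an equivalence from $\cA$-covariant left $\cB$-modules to $U_L$-modules. Finite-dimensional fibres correspond to finitely generated projective modules, and invariant elements correspond to $U_L$-invariant vectors.

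\begin{proof}[Proof of Theorem B, part 1)]
By \eqref{eq:last-face} the boundary $\hb_\Psi$ is a map of covariant left $\cB$-modules. The projection onto the fibre is $\ev = \varepsilon \otimes \mathrm{id}$. Since $\varepsilon(h \rightharpoonup a) = \varepsilon(h) \varepsilon(a)$, the fibre of $\hb_\Psi$ is the bar boundary.
By Propositions \ref{prop:local} and \ref{prop:tor}, the fibre of $\Hbr_m(\cB)$ is therefore
\[
\Tor^\cB_m(\C, \C) \cong \bigoplus_{\ell(u) + \ell(v) = m} L_u^* \otimes L_v.
\]
It is finite-dimensional, and it is non-zero exactly for $0 \leq m \leq 2n$. For $m = 2n$ it is the trivial module, as $L_w$ is one-dimensional for the longest $w \in W^J$. So $\Hbr_{2n}(\cB)$ is free on any non-zero invariant element.

Both $\hb_\Psi$ and $\hb$ preserve $Z$ and become the bar boundary under $\ev$, which is injective on $Z$. Hence they agree on $Z$. Taking invariants is exact, so the invariant part of $\Hbr_\bullet(\cB)$ is $\Hinv_\bullet(\cB)$. We conclude by Theorem A.
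\end{proof}

\subsection{Irreducible flag manifolds}

Now let $X$ be irreducible, so that all roots of $\mathfrak{n}$ have $\hgt = 1$. We need the following properties of the covariant calculus $\Omega_q^\bullet$, from \cite[Sections 3.2 and 3.3]{hk1}.
\begin{itemize}
\item[(i)] We have $\cB^+ \Omega_q = \Omega_q \cB^+$. So the fibre $\Lambda$ is an algebra, generated by the classes $[\dd a]$.
\item[(ii)] The module $\Lambda^m$ has the character of $\bigwedge^m (\mathfrak{n} \oplus \mathfrak{n}^*)$.
\item[(iii)] We have $\dd = \partial + \bar{\partial}$, where $\partial$ and $\bar{\partial}$ are graded derivations. The elements $[\partial a]$ and $[\bar{\partial} a]$ are the components of $[\dd a]$ in the two simple summands of $\Lambda^1$.
\end{itemize}

For $w \in W^J$ the weight $\rho - w\rho$ is a sum of $\ell(w)$ roots of $\mathfrak{n}$. So $\Tor^R_m(\C, \C)$ is concentrated in order $m$, by Proposition \ref{prop:tor}.
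Let $V = V_+ \oplus V_-$ be the order one part of $R$, with $V_\pm \subset R^\pm$, and let $T_2 \subset V \otimes V$ be the kernel of multiplication. The normalized bar complex then gives
\begin{equation}
\label{eq:koszul}
\Tor^\cB_m(\C, \C) \cong T_m := \bigcap_i V^{\otimes i} \otimes T_2 \otimes V^{\otimes m - i - 2},
\end{equation}
where a cycle in $(\cB^+)^{\otimes m}$ goes to its image in $V^{\otimes m}$. We define $T^\pm_m \subset V_\pm^{\otimes m}$ in the same way, so that $T^\pm_m = \Tor^{R^\pm}_m(\C, \C)$.
Since $\mathfrak{n}$ is abelian, Kostant's theorem \cite{kos1} gives $\sum_{\ell(w) = k} \dim L_w = \binom{n}{k}$. Hence
\[
\dim T_m = \binom{2n}{m} = \dim \Lambda^m.
\]
In particular $\cB^+ / (\cB^+)^2 \cong V$, and $a \mapsto [\dd a]$ identifies this space with $\Lambda^1$.

\begin{lemma}
\label{lem:fibre}
The multiplication map $\wedge : T_m \to \Lambda^m$ is bijective.
\end{lemma}

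\begin{proof}
It suffices to prove surjectivity.

We start with tensors of one sign. The module $V_+$ is simple with one-dimensional weight spaces, so $V_+ \otimes V_+$ is multiplicity-free. Choose an inner product on $V_+$ which is invariant for the compact real form of $U_L$. The orthogonal complement of $T^+_2$ is then a submodule with the character of $S^2 \mathfrak{n}$. By (ii) it has no constituent in common with $\Lambda^2$, so $\wedge$ kills it.
The orthogonal complement of $T^+_k$ is the sum of the spaces $V_+^{\otimes i} \otimes (T^+_2)^\perp \otimes V_+^{\otimes k - i - 2}$. Hence $T^+_k$ and $V_+^{\otimes k}$ have the same image in $\Lambda$. The same holds for $V_-$.

Next, \eqref{eq:factor} gives a bijection $\sigma : V_+ \otimes V_- \to V_- \otimes V_+$ such that the mixed part of $T_2$ consists of the elements $y - \sigma y$.
By \eqref{eq:koszul}, such an element is the image of some $\sum_i a_i \otimes a'_i \in \cB^+ \otimes \cB^+$ with $\sum_i a_i a'_i = 0$. Applying $\partial \bar{\partial}$ to this relation and using (i), we get
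\[
\sum_i \big( [\partial a_i] \wedge [\bar{\partial} a'_i] - [\bar{\partial} a_i] \wedge [\partial a'_i] \big) = 0.
\]
By (iii) this says that $\wedge(y + \sigma y) = 0$. So the factors from $V_+$ can be moved to the left, and $\Lambda^m$ is spanned by the images of the spaces $T^+_k \otimes T^-_{m - k}$.

Finally let $y \in T_m$ have $k$ factors in $V_+$ and $m - k$ factors in $V_-$. Its components are indexed by sequences of signs. Two components which differ by an exchange of adjacent signs are related by $-\sigma$ in those positions.
Hence $y$ is determined by its component $y_0 \in T^+_k \otimes T^-_{m - k}$, and all components have the same image in $\Lambda$. This gives $\wedge y = \binom{m}{k} \wedge y_0$.
The injective map $y \mapsto y_0$ is onto $T^+_k \otimes T^-_{m - k}$, by the first claim of Proposition \ref{prop:tor}. Surjectivity follows.
\end{proof}

\begin{proof}[Proof of Theorem B, part 2)]
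Let $\pi$ be the map in the statement. It is covariant and left $\cB$-linear, with fibre $a_1 \otimes \cdots \otimes a_m \mapsto [\dd a_1] \wedge \cdots \wedge [\dd a_m]$.
By (i) we have $[\dd(a a')] = \varepsilon(a) [\dd a'] + [\dd a] \varepsilon(a')$, so the fibre map kills the bar boundaries. On homology it is the bijection of Lemma \ref{lem:fibre}. By Takeuchi's equivalence, $\pi \hb_\Psi = 0$ and $\pi$ induces an isomorphism $\Hbr_\bullet(\cB) \cong \Omega_q^\bullet$.

It remains to treat the products. The map $\pi$ kills degenerate chains, so on universal forms it is the canonical map of differential graded algebras. On an invariant form of degree $m$ it depends only on the class modulo $\cF^{m + 1}$.
Moreover $Z \to \hat{Z} / \cF^k \hat{Z}$ is surjective for all $k$. This follows by applying $\ev$, since $\cB$ separates the points of $\cD$ and $U_L$ acts semisimply. The same surjectivity then holds for the Moore complexes.
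Therefore $\pi$ extends to a map of differential graded algebras from $\Omega$ to the invariant part of $\Omega_q^\bullet$, and the extension kills $\hb \Omega$.

The target is isomorphic to $\Hinv_\bullet(\cB)$, so it lives in even degrees and has zero differential. Hence $\pi(h) = \pi(f) \wedge \pi(g)$ for harmonic forms $f, g, h$ as in Definition \ref{def:wedge}. The last claim of the theorem now follows from Theorem A.
\end{proof}

\end{document}
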